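# Offline reinforcement learning via minimum-distance estimators: the optimal sample complexity under realizability alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider offline reinforcement learning when the learner knows only a class $\mathcal F$ that contains the optimal action-value function. Xie and Jiang (2021) showed that $\tilde O(C^2H^{12}\log(|\mathcal F|/\delta)/\varepsilon^4)$ transitions suffice to find an $\varepsilon$-optimal policy with probability $1-\delta$. Here $H$ is the effective horizon and $C$ is the pushforward concentrability coefficient of the data. We prove that the minimax sample complexity is
$$\Theta\big(CH^5\log(|\mathcal F|/\delta)/\varepsilon^2\big),$$
up to universal constants. We also show that the optimal amplification of misspecification error is $\Theta(H^2)$.

Our estimator adapts the approach of Compton and Li (2026) to density estimation in Hellinger distance. We prove a *reverse data processing inequality* for the Bellman equation: the distance between two value functions is witnessed by the temporal-difference error on a single threshold event. Second-order concentration on these events then gives the sharp rate.

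## 1 Introduction

In offline reinforcement learning, a learner must choose a policy from a fixed collection of recorded transitions. Consider a Markov decision process (MDP) with finite but arbitrarily large state and action spaces, transition kernel $P$, rewards in $[0,1]$, discount factor $\gamma$, and initial distribution $d_0$. Let $H=1/(1-\gamma)$. We write $J(\pi)\in[0,H]$ for the expected discounted return of a policy $\pi$, $\pi^*$ for an optimal policy, and $Q^*$ for the optimal action-value function.

The learner sees $n$ independent tuples $(s,a,r,s')$, where $(s,a)\sim\mu$, $r$ is the reward, and $s'\sim P(\cdot\mid s,a)$. It seeks a policy $\hat\pi$ with $J(\pi^*)-J(\hat\pi)\le\varepsilon$. Whether this is possible with $n$ independent of the number of states depends on two questions.

**What does the learner know about the MDP?** We assume only *realizability*: the learner has a class $\mathcal F$ of $[0,H]$-valued functions of $(s,a)$ that contains $Q^*$, or a good approximation to it. For example, a practitioner may have trained several value functions and wish to select one using held-out data. Most analyses also require $\mathcal F$ to be closed under Bellman updates. This *completeness* condition is much stronger, and adding one function to $\mathcal F$ can destroy it.

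**What do the data cover?** Under realizability alone, it is not enough for $\mu$ to dominate the occupancy measure of every policy (Foster et al., 2022). The standard sufficient condition asks $\mu$ to dominate every transition.

**Definition 1 (Pushforward concentrability).** The data have coefficient $C$ if, for all $s,a,s',a'$,
$$P(s'\mid s,a)\le C\mu(s',a')\qquad\text{and}\qquad d_0(s')\le C\mu(s',a').$$

Xie and Jiang (2021) assume $\mu(a\mid s)\ge1/C_A$ and $\max\{P(s'\mid s,a),d_0(s')\}\le C_S\mu(s')$, which implies Definition 1 with $C=C_SC_A$. They showed that realizability then suffices. In our units, their Batch Value-Function Tournament (BVFT) uses
$$\tilde O\left(\frac{C^2H^{12}\log(|\mathcal F|/\delta)}{\varepsilon^4}\right)\tag{1}$$
samples, and its policy has suboptimality at most $\varepsilon+O(\sqrt C H^2)\min_{f\in\mathcal F}\|f-Q^*\|_\infty$.

With completeness, $O(CH^4\log(|\mathcal F|/\delta)/\varepsilon^2)$ samples suffice (Xie and Jiang, 2020). To our knowledge, (1) has remained the best bound without it, and it was not known whether even the $1/\varepsilon^2$ rate is attainable. We determine the sample complexity in all of the parameters.

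### 1.1 Our Results

For a function $g$ of $(s,a)$, let
$$\Lambda(g)\triangleq\max\{\mathbb E_\nu g:\ \nu\text{ is a probability distribution with }\nu\le C\mu\},\qquad \|g\|_C\triangleq\Lambda(|g|).$$
Then $\|g\|_C\le\min\{\|g\|_\infty,\ \sqrt C\|g\|_{L^2(\mu)},\ C\|g\|_{L^1(\mu)}\}$. We measure misspecification by $\varepsilon_{\mathcal F}\triangleq\inf_{f\in\mathcal F}\|f-Q^*\|_C$.

**Theorem 2.** *Let $\mathcal F$ be finite, suppose Definition 1 holds, and let $L=\ln(8|\mathcal F|/\delta)$. Given the sample and $(\mathcal F,C,\gamma,\delta)$, a minimum-distance estimator returns $\hat f\in\mathcal F$ whose greedy policy $\hat\pi$ satisfies, with probability at least $1-\delta$,*
$$J(\pi^*)-J(\hat\pi)\le18H^2\varepsilon_{\mathcal F}+32\sqrt{\frac{CH^5L}{n}}.$$
*Once the candidates have been evaluated on the sample, the estimator runs in $O(|\mathcal F|^2n\log n)$ time.*

Neither term can be improved by more than a constant factor.

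**Theorem 3.** *Let $H\ge2$ and $C\ge24$. Fix any learner that outputs a stationary, possibly stochastic, policy $\hat\pi$. It may be randomized, and may know $\mu$, $d_0$ and the reward function. For a universal constant $c>0$:*

*(a) Let $m\ge2$, $\varepsilon\le H/1024$, $\delta\le1/16$, and $n\le cCH^5\ln(m/\delta)/\varepsilon^2$. On some instance with $Q^*\in\mathcal F$ and $|\mathcal F|\le m$, we have $J(\pi^*)-J(\hat\pi)>\varepsilon$ with probability greater than $\delta$.*

*(b) Let $0<\alpha\le1/H$, and let $n$ be arbitrary. On some instance with $|\mathcal F|=2$ and $\min_{f\in\mathcal F}\|f-Q^*\|_\infty\le\alpha$, we have $J(\pi^*)-J(\hat\pi)>H^2\alpha/1024$ with probability at least $1/3$.*

*These instances have two actions and deterministic rewards, and satisfy the assumption of Xie and Jiang (2021) with $C_SC_A=C$.*

Thus realizability alone allows the same dependence on $C$, $\varepsilon$, $\delta$ and $|\mathcal F|$ as the bound under completeness, but it necessarily costs one more factor of $H$. Section 2.1 extends the upper bound to classes of finite pseudo-dimension and to policy evaluation.

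### 1.2 Our Techniques

Our starting point is the density estimator of Compton and Li (2026). The classical minimum-distance estimator (Yatracos, 1985) compares candidate densities with the data on the sets $\{p>q\}$. Compton and Li obtain Hellinger guarantees by using all threshold sets $\{p/q\ge\tau\}$. A reverse data processing inequality shows that one such set retains nearly all of the distance between two candidates. That set may be rare, so they use second-order concentration, in which the deviation on a set shrinks with its probability. We develop both steps for value functions.

**One threshold event is enough.** Let $g=f-Q^*$, and condition on $(s,a)$ lying in the top $1/C$ fraction of the values of $g$. By Definition 1, no transition can lead to a distribution on which $g$ has a larger mean. Discounting therefore forces the average temporal-difference error of $f$ on this event to be at least $(1-\gamma)\Lambda(g)$. Since $Q^*\in\mathcal F$, the event is a threshold set of a difference of two candidates, and the learner can check all such sets.

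**Curving the threshold.** This argument alone gives a sample size proportional to $H^6$, because a temporal-difference error can have variance of order $H^2$. Tabular analyses save a factor of $H$ by summing variances along a trajectory (Azar et al., 2013). That is not available here, since our event is not an occupancy measure. We instead threshold $\pm(f-f')+\lambda f^2$ for a small $\lambda$. The quadratic term makes the signal on the event grow with the noise on the same event.

**A matching lower bound.** We plant a hidden set of states on which the agent repeats one decision about $H$ times. The data carry information about that decision only in a rarely sampled part of the MDP. There, the learner must detect one of about $|\mathcal F|/2$ orthogonal patterns.

**Overview of the paper.** Sections 1.3 to 1.5 cover related work, preliminaries and BVFT. Section 1.6 proves the reverse data processing inequality. Section 2 defines the estimator and proves Theorem 2. Section 3 gives the construction for Theorem 3. Appendix A is a discussion, and Appendices B and C contain the remaining proofs.

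### 1.3 Related work

*Realizability in offline learning.* Concentrability conditions go back to Munos (2003). Chen and Jiang (2019) conjectured that realizability and ordinary concentrability do not suffice. Foster et al. (2022) proved this, while Xie and Jiang (2021) gave the positive result (1) under the stronger coverage condition. Jia et al. (2024) analyze policy evaluation through concentrability in an aggregated MDP, again with an upper bound of order $1/\varepsilon^4$. Our lower bound borrows from Foster et al. and Jia et al. the device of hiding a random subset of a very large state space, so that the sample reveals only averaged dynamics. Amortila et al. (2023) study optimal approximation factors for misspecified linear policy evaluation.

*Faster rates under further assumptions.* Guarantees without completeness are available if the learner also has a class of density ratios (Xie and Jiang, 2020; Zhan et al., 2022). Liu et al. (2025) obtain a $1/\varepsilon^2$ rate for model selection in policy evaluation, provided certain matrices associated with pairs of candidates are well conditioned. Zanette and Wainwright (2022) study Bellman residuals against a given family of test functions. Our result supplies a sufficient family built from $\mathcal F$ alone.

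*Estimation through threshold events.* The reverse data processing inequalities behind Compton and Li (2026) are due to Bhatt et al. (2021) and Pensia et al. (2023). Blanc et al. (2025) use a similar reduction for uniformity testing. The functional $\Lambda$ is the conditional value-at-risk (Rockafellar and Uryasev, 2000). Subtracting a quadratic term to obtain second-order concentration is a standard device; see, for example, Liang et al. (2015).

### 1.4 Preliminaries

We write $x=(s,a)$, and $\lesssim$ hides universal constants. For a $[0,H]$-valued function $f$, let $V_f(s)=\max_af(s,a)$, and let $\pi_f$ be a greedy policy. The temporal-difference error and the Bellman residual of $f$ are
$$e_f\triangleq f(x)-r-\gamma V_f(s'),\qquad b_f(x)\triangleq\mathbb E[e_f\mid x].$$
Both lie in $[-H,H]$, and $b_{Q^*}=0$. The functional $\Lambda$ is monotone and subadditive.

**Top events.** To break ties, attach to each sample an independent uniform variable $\zeta\in[0,1]$. For a function $g$, the *top event* $E_g$ is the event that $(g(x),\zeta)$ is lexicographically at least $(\tau,\tau')$. Here $\tau$ is a value of $g$, and $(\tau,\tau')$ is chosen so that $\Pr(E_g)=1/C$. Then
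$$\Lambda(g)=\mathbb E[g(x)\mid E_g]=\tau+C\,\mathbb E_\mu(g-\tau)_+.\tag{2}$$
Indeed, every $\nu\le C\mu$ has $\mathbb E_\nu g\le\tau+C\,\mathbb E_\mu(g-\tau)_+$. The law of $x$ given $E_g$ is such a $\nu$, and it attains equality.

**Fact 4.** *Under Definition 1, for every $g$ and every $[0,H]$-valued $f$:*

1. $\mathbb E[\max_{a'}g(s',a')\mid x]\le\Lambda(g)$ *for all $x$, and* $\mathbb E_{s\sim d_0}\max_ag(s,a)\le\Lambda(g)$.
2. $\|b_f\|_C\le2\|f-Q^*\|_C$.
3. $J(\pi^*)-J(\pi_f)\le H\big(\Lambda(f-Q^*)+\Lambda(Q^*-f)\big)$.

*Proof.* For (1), pair the random state with a maximizing action. The law of this pair is at most $C\mu$.

For (2), use $b_{Q^*}=0$ and $|V_f-V_{Q^*}|\le\max_a|f-Q^*|$. By (1), these give $|b_f(x)|\le|f(x)-Q^*(x)|+\gamma\|f-Q^*\|_C$.

For (3), use the performance difference identity (Kakade and Langford, 2002):
$$J(\pi^*)-J(\pi)=\sum_{t\ge0}\gamma^t\,\mathbb E_\pi\big[V_{Q^*}(s_t)-Q^*(s_t,a_t)\big].\tag{3}$$
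When $\pi=\pi_f$, the bracket is at most $\max_a(Q^*-f)(s_t,a)+\max_a(f-Q^*)(s_t,a)$. Apply (1) to each term. ∎

We also use Ville's inequality: a nonnegative supermartingale started at $1$ ever reaches $e^L$ with probability at most $e^{-L}$.

### 1.5 Value-function tournaments

The natural loss $\mathbb E\,b_f(x)^2$ cannot be estimated by averaging $e_f^2$, because that average also contains a conditional variance that depends on $f$. For a fixed set $S$, however, $\mathbb E[\mathbf 1_S(x)b_f(x)]$ has an unbiased estimate. The difficulty is to choose sets on which the residual does not cancel.

For each pair $f,f'$, BVFT rounds both functions to a grid and partitions the state-action space by the pair of rounded values. It then estimates the average residual of $f$ in every cell. The number of cells scales as $1/\varepsilon^2$, which accounts for the extra factor in (1). We replace the partition by a single event.

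### 1.6 Reverse data processing inequalities

Pensia et al. (2023) show that if two distributions have squared Hellinger distance $h^2$, then the indicator of some likelihood-ratio threshold retains $\Omega(h^2/\log(4/h^2))$ of it. We need a counterpart for value functions, which we prove directly.

Fix $0\le\lambda\le1/(4H)$. For $\sigma\in\{\pm1\}$, define
$$u_\sigma(y)\triangleq\sigma y+\lambda y^2,\qquad g_{f,f',\sigma}\triangleq u_\sigma(f)-\sigma f'.$$
On $[0,H]$, the function $u_+$ is increasing, $u_-$ is decreasing, and $|u_\sigma'|\le3/2$.

**Theorem 5 (Reverse data processing for the Bellman equation).** *Let $f,f'$ be $[0,H]$-valued, let $\sigma\in\{\pm1\}$, and put $g=g_{f,f',\sigma}$. Under Definition 1,*
$$\mathbb E\big[u_\sigma'(f(x))\,e_f-\lambda e_f^2\ \big|\ E_g\big]\ \ge\ \frac{\Lambda(\sigma(f-f'))}{H}-\lambda H-2\|f'-Q^*\|_C.$$

*Proof.* Let $y=r+\gamma V_f(s')$, so that $e_f=f(x)-y$. Since $u_\sigma$ is quadratic,
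$$u_\sigma'(f(x))\,e_f-\lambda e_f^2=u_\sigma(f(x))-u_\sigma(y).\tag{4}$$
Write $y=(1-\gamma)Hr+\gamma V_f(s')$. Convexity gives $y^2\le H+\gamma V_f(s')^2$, and hence
$$u_\sigma(y)\le\sigma r+\gamma\,u_\sigma(V_f(s'))+\lambda H.\tag{5}$$
Next, we claim that
$$u_\sigma(V_f(s'))-\sigma V_{f'}(s')\le\max_{a'}g(s',a').\tag{6}$$
For $\sigma=+1$, take $a'=\pi_f(s')$ and use $f'(s',a')\le V_{f'}(s')$. For $\sigma=-1$, take $a'=\pi_{f'}(s')$, and use $f(s',a')\le V_f(s')$ with the fact that $u_-$ is decreasing.

Combining (5) and (6) gives the pointwise bound
$$u_\sigma(f(x))-u_\sigma(y)\ \ge\ g(x)-\gamma\max_{a'}g(s',a')+\sigma e_{f'}-\lambda H.$$
Now condition on $E_g$. By (2), the mean of $g(x)$ is $\Lambda(g)$. By Fact 4(1), the mean of $\max_{a'}g(s',a')$ is at most $\Lambda(g)$. By Fact 4(2), the mean of $\sigma e_{f'}$ is at least $-\|b_{f'}\|_C\ge-2\|f'-Q^*\|_C$. Finally, $g\ge\sigma(f-f')$, so $(1-\gamma)\Lambda(g)\ge\Lambda(\sigma(f-f'))/H$. Together with (4), this proves the theorem. ∎

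## 2 Minimum-distance estimates for value functions

If $n<256\,CHL$, the estimator returns any member of $\mathcal F$. Otherwise, set
$$\lambda=4\sqrt{\frac{CL}{nH}}\le\frac1{4H},\qquad D^{f,\sigma}\triangleq u_\sigma'(f(x))\,e_f-\frac\lambda2e_f^2.$$
The statistic $D^{f,\sigma}$ keeps half of the quadratic term in Theorem 5. That half controls its upper tail, and the other half controls its lower tail.

For each triple $(f,f',\sigma)$, sort the samples in decreasing lexicographic order of $(g_{f,f',\sigma}(x_i),\zeta_i)$. Let $S_k(f,f',\sigma)$ consist of the first $k$ indices. The distance from $f$ to the data, and the estimator, are
$$\mathrm d_n(f)\triangleq\frac Cn\ \max_{f'\in\mathcal F,\ \sigma=\pm1,\ 0\le k\le2n/C}\ \sum_{i\in S_k(f,f',\sigma)}D_i^{f,\sigma},\qquad \hat f\triangleq\operatorname*{arg\,min}_{f\in\mathcal F}\mathrm d_n(f).$$
Computing $\hat f$ takes one sort and one pass of prefix sums for each triple.

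**Theorem 6.** *With probability at least $1-\delta$, for both $\sigma\in\{\pm1\}$,*
$$\Lambda\big(\sigma(\hat f-Q^*)\big)\le9H\varepsilon_{\mathcal F}+16\sqrt{\frac{CH^3L}{n}}.$$

Theorem 2 follows from Theorem 6 and Fact 4(3).

*Proof.* If $n<256\,CHL$, the right side exceeds $H$ and there is nothing to prove. Otherwise, fix $f^\circ\in\mathcal F$ with $\|f^\circ-Q^*\|_C=\varepsilon_{\mathcal F}$, and let $\kappa=\lambda/8$.

We have $|D^{f,\sigma}|\le2|e_f|$. Therefore $|\kappa D^{f,\sigma}|\le1$ and $(\kappa D^{f,\sigma})^2\le\kappa\lambda e_f^2/2$. Since $e^t\le1+t+t^2$ for $|t|\le1$,
$$\exp(\kappa D^{f,\sigma})\le1+\kappa\,u_\sigma'(f(x))\,e_f,\tag{7}$$
$$\exp(-\kappa D^{f,\sigma})\le1-\kappa\big(u_\sigma'(f(x))\,e_f-\lambda e_f^2\big).\tag{8}$$

**Step 1: $f^\circ$ is close to the data.** Write $b=|b_{f^\circ}|$. Fix $(f',\sigma)$, and condition on all the pairs $(x_i,\zeta_i)$. This fixes the sorted order and leaves the pairs $(r_i,s_i')$ independent. By (7), the conditional mean of $\exp(\kappa D_i^{f^\circ,\sigma})$ is at most $\exp(\frac32\kappa b(x_i))$. Apply Ville's inequality along the sorted order. With probability at least $1-e^{-L}$, every set $S_k=S_k(f^\circ,f',\sigma)$ satisfies
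$$\sum_{i\in S_k}D_i^{f^\circ,\sigma}\le\frac32\sum_{i\in S_k}b(x_i)+\frac L\kappa.\tag{9}$$

Let $\tau\ge0$ be the threshold of $b$ in (2), and put $Y_i=(b(x_i)-\tau)_+\in[0,H]$. Convexity gives $\mathbb Ee^{Y_i/H}\le\exp(2\,\mathbb EY_i/H)$. By Markov's inequality, with probability at least $1-e^{-L}$,
$$\sum_{i=1}^nY_i\le2n\,\mathbb EY_1+HL.\tag{10}$$
On this event, (2) and Fact 4(2) show that every set $S$ of at most $2n/C$ indices satisfies
$$\sum_{i\in S}b(x_i)\le\frac{2n}C\tau+\sum_{i=1}^nY_i\le\frac{2n}C\Lambda(b)+HL\le\frac{4n}C\varepsilon_{\mathcal F}+HL.$$
Suppose that (10) holds, and that (9) holds for all $(f',\sigma)$. Using $H\le1/(4\lambda)$, we obtain
$$\mathrm d_n(f^\circ)\le6\varepsilon_{\mathcal F}+\frac{9CL}{n\lambda}.\tag{11}$$

**Step 2: candidates far from $f^\circ$ are far from the data.** Fix $(f,\sigma)$, and let $E$ be the top event of $g_{f,f^\circ,\sigma}$. The samples that fall in $E$ form one of the sets $S_k(f,f^\circ,\sigma)$. By the Chernoff bound, $k\le2n/C$ except with probability $e^{-n/(3C)}\le e^{-L}$.

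Let $B=\Lambda(\sigma(f-f^\circ))/H-\lambda H-2\varepsilon_{\mathcal F}$. By (8) and Theorem 5,
$$\mathbb E\exp(-\kappa\mathbf 1_ED^{f,\sigma})\le1-\kappa B/C\le e^{-\kappa B/C}.$$
By independence and Markov's inequality, except with probability $e^{-L}$, the sum of $D_i^{f,\sigma}$ over the samples in $E$ is at least $nB/C-L/\kappa$. When both events hold,
$$\mathrm d_n(f)\ge\frac{\Lambda(\sigma(f-f^\circ))}H-\lambda H-2\varepsilon_{\mathcal F}-\frac{8CL}{n\lambda}.\tag{12}$$

**Step 3: conclusion.** We have used $6|\mathcal F|+1$ events, each failing with probability at most $e^{-L}=\delta/(8|\mathcal F|)$. Suppose they all hold. Since $\mathrm d_n(\hat f)\le\mathrm d_n(f^\circ)$, inequalities (11) and (12) give
$$\Lambda\big(\sigma(\hat f-f^\circ)\big)\le H\left(8\varepsilon_{\mathcal F}+\lambda H+\frac{17CL}{n\lambda}\right)\le8H\varepsilon_{\mathcal F}+9\sqrt{\frac{CH^3L}n}.$$
Adding $\Lambda(\sigma(f^\circ-Q^*))\le\varepsilon_{\mathcal F}$ completes the proof. ∎

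### 2.1 Applications

The guarantee for BVFT measures approximation error in the supremum norm. Ours uses the weaker norm $\|\cdot\|_C$, so a combinatorial dimension is enough to handle infinite classes. Recall that the pseudo-dimension of $\mathcal F$ is the VC dimension of the sets $\{(x,t):f(x)>t\}$. Both corollaries below are proved in Appendix C.

**Corollary 7.** *Suppose Definition 1 holds, $n\ge2$, and $\mathcal F$ has pseudo-dimension $d\ge1$. There is an estimator that, with probability at least $1-\delta$, achieves*
$$J(\pi^*)-J(\hat\pi)\lesssim H^2\varepsilon_{\mathcal F}+\sqrt{\frac{CH^5\big(d\ln n+\ln(2/\delta)\big)}n}.$$

This applies, for example, whenever $Q^*$ is linear in $d$ known features. No condition on their norms or their covariance matrix is needed.

For policy evaluation, the greedy step disappears, and we recover the $H^3$ scaling of tabular value estimation (Azar et al., 2013).

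**Corollary 8.** *Suppose Definition 1 holds, $d_0$ is known, and $\mathcal F$ is finite. Let $\pi$ be a given stationary policy with action-value function $Q^\pi$. There is an estimate $\hat J$ that, with probability at least $1-\delta$, satisfies*
$$|\hat J-J(\pi)|\le9H\min_{f\in\mathcal F}\|f-Q^\pi\|_C+16\sqrt{\frac{CH^3\ln(8|\mathcal F|/\delta)}n}.$$

## 3 Matching lower bounds

### 3.1 Technique overview

The learner must find a sign $\theta$, which is the better of two actions. The construction has three components.

**Component 1: a repeated decision.** On a set $X$ of states, the action $-\theta$ is worse than $\theta$ by about $\xi$. A hidden half of $X$ keeps the agent for about $H$ steps. Mistaking $\theta$ therefore costs about $H\xi$, and we take $\xi\asymp\varepsilon/H$.

**Component 2: cancelling the direct evidence.** The other half of $X$ has the same action values but different transitions, which lead to two auxiliary sets $Z_+$ and $Z_-$. Averaged over the two halves, the transitions from $X$ do not depend on $\theta$. Realizability then requires the value of $Z_\theta$ to exceed that of $Z_{-\theta}$ by about $\xi$.

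**Component 3: weakening the remaining evidence.** The agent leaves $Z_\theta$ with probability $1/H$ per step, and a bias $\eta\asymp\xi/H$ in where it goes creates the required value. The favorable action follows one of about $m/2$ orthogonal patterns, and only about a $1/C$ fraction of the data lies in $Z_\theta$. Detecting the pattern takes about $CH\ln(m/\delta)/\eta^2\asymp CH^5\ln(m/\delta)/\varepsilon^2$ samples.

### 3.2 The construction

Let $\varepsilon\le H/1024$ and $M=\lfloor m/2\rfloor$. Since $H\ge2$, we have $\gamma\ge1/2$. Set
$$\xi=\frac{64\varepsilon}H\le\frac1{16},\qquad\eta=\frac{2\xi(1-\gamma^2)}{\gamma^2}\le\frac{1024\,\varepsilon}{H^2}\le\frac12.$$

**States.** Let $N\ge M$ be a large power of two, and let $\chi_1,\dots,\chi_M:[N]\to\{\pm1\}$ be distinct rows of a Hadamard matrix. The actions are $\pm1$. There are two absorbing states, $\top$ and $\bot$, with rewards $1$ and $0$. The remaining states have reward $1/2$ and form three copies $X,Z_+,Z_-$ of $[N]\times\{0,1\}$.

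A *half* of such a copy contains exactly one of $(i,0)$ and $(i,1)$ for each $i$. In a *random half*, these choices are independent and uniform.

**Transitions.** From a non-absorbing state, the agent *exits* with probability $1-\gamma$ and otherwise *continues*. An exit with bias $\beta$ leads to $\top$ with probability $(1+\beta)/2$, and otherwise to $\bot$. An instance is indexed by $\theta\in\{\pm1\}$, $j\in[M]$, and a half $U$ of $X$. Under action $a$, its transitions are as follows.

| State | Exit bias $\beta$ | Continues to a uniform state of |
|---|---|---|
| in $U$ | $-\xi+\xi\mathbf 1[a=\theta]$ | $U$ |
| in $X\setminus U$ | $-\xi-\xi\mathbf 1[a=\theta]$ | $Z_a$ |
| $(i,\cdot)\in Z_\theta$ | $\eta\,a\,\chi_j(i)$ | $Z_\theta$ |
| in $Z_{-\theta}$ | $0$ | $Z_{-\theta}$ |

**Data.** The initial distribution $d_0$ is uniform on $X$. The distribution $\mu$ gives mass $2/C$ to each absorbing state, $4/C$ to each of $Z_\pm$, and $1-12/C\ge1/2$ to $X$. It is uniform within each copy and over actions.

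A point mass on an absorbing state has density at most $C/2$ with respect to the state marginal of $\mu$. So does the uniform distribution on any copy, or on any half of a copy. Hence the coverage assumption holds with $C_S=C/2$ and $C_A=2$. Appendix B analyzes these instances.

## Appendix A. Discussion

Theorems 2 and 3 settle the statistical question under pushforward concentrability. The estimator needs an upper bound on $C$, and like BVFT it compares all pairs of candidates. It is efficient for selecting from an explicit list. We do not give an efficient algorithm for implicitly represented classes, even linear ones.

Theorem 5 uses the fact that every transition is dominated by $C\mu$. It does not cover the weaker aggregated concentrability of Jia et al. (2024), and we leave the optimal rate under that condition open. Also, the factor $\ln m$ in Theorem 3 comes from maximizing over actions. We do not claim that the dependence on $|\mathcal F|$ in Corollary 8 is optimal.

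## Appendix B. Details for the lower bounds

Throughout, $n$ and the other parameters are fixed, and $o(1)$ refers to $N\to\infty$. These terms are uniform over learners.

### B.1 The optimal action values

Write $q=Q^*-H/2$. Then $q=H/2$ at $\top$ and $q=-H/2$ at $\bot$. At any other state, the Bellman optimality equation reads
$$q(s,a)=\frac{\gamma\beta}2+\gamma^2\,\mathbb E\Big[\max_{a'}q(s',a')\ \Big|\ s,a,\text{ continue}\Big].$$
Let $v=\gamma\eta/(2(1-\gamma^2))$, so that $\gamma^2v=\gamma\xi$. Substitution shows that the unique solution is
$$q(s,a)=\begin{cases}\frac\gamma2\eta\,a\,\chi_j(i)+\gamma^2v,&s=(i,\cdot)\in Z_\theta,\\[2pt]0,&s\in Z_{-\theta},\\[2pt]-\frac{\gamma\xi}2\mathbf 1[a\ne\theta],&s\in X.\end{cases}\tag{13}$$
Indeed, the maxima over actions in these three cases are $v$, $0$ and $0$. On $U$, the right side of the Bellman equation is $\frac{\gamma\xi}2(\mathbf 1[a=\theta]-1)$. On $X\setminus U$, it is
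$$-\frac{\gamma\xi}2\big(1+\mathbf 1[a=\theta]\big)+\gamma\xi\,\mathbf 1[a=\theta],$$
which is the same quantity.

In particular, $Q^*$ does not depend on $U$. Let $\mathcal F$ consist of the $2M\le m$ functions obtained as $(\theta,j)$ varies.

### B.2 A good policy identifies $\theta$

For $A\subseteq X$, let $\pi_A(a)$ be the average of $\pi(a\mid s)$ over $s\in A$. Under any policy, $s_t\in U$ with probability $\gamma^t/2$, and in that case $s_t$ is uniform on $U$. All the terms in (3) are nonnegative, so (13) gives
$$J(\pi^*)-J(\pi)\ge\frac{\gamma\xi}{4(1-\gamma^2)}\,\pi_U(-\theta)\ge\frac{\xi H}{16}\,\pi_U(-\theta)=4\varepsilon\,\pi_U(-\theta).\tag{14}$$

Let $\hat\theta$ be an action that maximizes $\hat\pi_X(a)$, and choose $U$ at random. For a fixed policy $\pi$, Hoeffding's inequality gives $|\pi_U(1)-\pi_X(1)|\le1/8$ except with probability $2e^{-N/32}$. Once its internal randomness is fixed, the learner has at most $(2(6N+2)^2)^n$ possible outputs, one for each dataset. By a union bound, the inequality holds for $\hat\pi$ with probability $1-o(1)$.

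On that event, if $\hat\pi$ is $\varepsilon$-optimal, then (14) gives $\hat\pi_X(-\theta)\le3/8$, and so $\hat\theta=\theta$. Thus, averaging over $U$,
$$\Pr(\hat\theta\ne\theta)\le\Pr\big(J(\pi^*)-J(\hat\pi)>\varepsilon\big)+o(1).\tag{15}$$

### B.3 The sample sees only averaged transitions

Let $\bar P_{\theta,j}$ be the law of one sample when the first two rows of the table are replaced by the following rule. From any state of $X$, the exit bias is $-\xi$. On continuing, the agent moves to a uniform state of $X$ or of $Z_a$, each with probability $1/2$.

We claim that, for a random half $U$, the law of the dataset is within $2n^2/N$ of $\bar P_{\theta,j}^{\otimes n}$ in total variation. In either model, draw in advance two uniform indices in $[N]$ for each sample. These serve as the first coordinates of $s$ and $s'$ whenever those states are non-absorbing. All $2n$ indices are distinct except with probability at most $2n^2/N$.

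Given distinct indices, each choice defining $U$ is consulted at most once. A sampled state of $X$ then lies in $U$ according to an independent fair coin. A next state drawn from $U$ has an independent uniform second coordinate. So the two conditional laws of the dataset agree, which proves the claim.

Finally, let $\bar P_0$ be obtained from $\bar P_{\theta,j}$ by setting all exit biases on $Z_\pm$ to zero. This law depends on neither $\theta$ nor $j$. For at least one sign $\theta$,
$$\bar P_0^{\otimes n}(\hat\theta\ne\theta)\ge1/2.\tag{16}$$

### B.4 Proof of Theorem 3(a)

Suppose that the learner is $\varepsilon$-optimal with probability at least $1-\delta$ on every instance. Fix a sign $\theta$ that satisfies (16). By (15) and Section B.3, for large $N$,
$$\bar P_{\theta,j}^{\otimes n}(\hat\theta\ne\theta)\le2\delta\le1/8\qquad\text{for every }j.\tag{17}$$

The likelihood ratio $\ell_j=d\bar P_{\theta,j}/d\bar P_0$ equals $1$ unless the sample exits from a state $(i,\cdot)\in Z_\theta$. In that case it equals $1\pm\eta a\chi_j(i)$, according to whether $s'=\top$ or $s'=\bot$. Such an exit has probability $4/(CH)$. Put
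$$w=\frac{4\eta^2}{CH}\le\frac{2^{22}\varepsilon^2}{CH^5}.$$
Orthogonality of the $\chi_j$, and $\eta\le1/2$, give
$$\mathbb E_{\bar P_0}[\ell_j\ell_{j'}]=1+w\,\mathbf 1[j=j'],\qquad\mathbb E_{\bar P_0}[1/\ell_j]=1+\frac w{1-\eta^2}\le1+\frac{4w}3.$$

*Dependence on $m$.* The mixture $\frac1M\sum_j\bar P_{\theta,j}^{\otimes n}$ has chi-squared divergence $((1+w)^n-1)/M$ from $\bar P_0^{\otimes n}$. By Cauchy–Schwarz, the probabilities of any event under these two laws differ by at most half the square root of this divergence. By (16) and (17), they differ by at least $3/8$ on $\{\hat\theta\ne\theta\}$. Hence
$$nw\ge\ln(1+9M/16)\gtrsim\ln m.$$

*Dependence on $\delta$.* By (16), (17) and Cauchy–Schwarz,
$$\frac14\le\bar P_0^{\otimes n}(\hat\theta\ne\theta)^2\le\bar P_{\theta,1}^{\otimes n}(\hat\theta\ne\theta)\,\big(\mathbb E_{\bar P_0}[1/\ell_1]\big)^n\le2\delta\,e^{4nw/3}.$$
Since $\delta\le1/16$, this gives $nw\ge\frac34\ln\frac1{8\delta}\gtrsim\ln\frac1\delta$.

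Together, the two bounds show that $n\gtrsim\ln(m/\delta)/w\gtrsim CH^5\ln(m/\delta)/\varepsilon^2$. This contradicts the assumed bound on $n$ when $c$ is small enough. ∎

### B.5 Proof of Theorem 3(b)

Take $\varepsilon=H^2\alpha/1024\le H/1024$, so that $\eta\le\alpha$. In addition to $U$, choose independent random halves $U_+\subset Z_+$ and $U_-\subset Z_-$. Change the construction in two ways.

- For each sign $\sigma$, every continuation into $Z_\sigma$ now leads to a uniform state of $U_\sigma$.
- Under both actions, the exit bias is $\eta$ on $U_\theta$ and $-\eta$ on $Z_\theta\setminus U_\theta$. It remains zero on $Z_{-\theta}$.

The coverage assumption still holds, by Section 3.2. The Bellman equation gives $q=v$ on $U_\theta$ and $q=v-\gamma\eta$ on $Z_\theta\setminus U_\theta$. On $X$ and $Z_{-\theta}$, formula (13) is unchanged, so (15) remains valid.

Let $f_\theta$ equal $H/2+v$ on $Z_\theta$, and equal $Q^*$ elsewhere. It does not depend on the hidden halves, and $\|f_\theta-Q^*\|_\infty=\gamma\eta\le\alpha$. Take $\mathcal F=\{f_+,f_-\}$.

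Apply the argument of Section B.3 to all three random halves. The biases on $Z_\theta$ average to zero, so for both signs the law of the dataset is within $2n^2/N$ of $\bar P_0^{\otimes n}$. Choose $\theta$ as in (16). By (15), the suboptimality exceeds $\varepsilon$ with probability at least $1/2-o(1)$, on average over the halves. For large $N$, some fixed choice of halves makes this probability at least $1/3$. ∎

## Appendix C. Proofs of the corollaries

**Proof of Corollary 7.** Let $K=d\ln n+\ln(2/\delta)$. We may assume that $n\ge CHK$, since the bound is otherwise trivial. Split the sample into two halves. Attach to each $x_i$ in the first half an independent uniform $t_i\in[0,H]$. Form $\mathcal F'\subseteq\mathcal F$ by keeping one function for each pattern $(\mathbf 1[f(x_i)>t_i])_i$. By Sauer's lemma, $|\mathcal F'|\le(n+1)^d$.

Fix $f^\circ\in\mathcal F$ with $\|f^\circ-Q^*\|_C\le\varepsilon_{\mathcal F}+1/n$. We use the following result of Blumer et al. (1989). In a class of VC dimension $d$, with probability at least $1-\delta/2$, every set that agrees with a fixed member of the class on $\lfloor n/2\rfloor$ independent points differs from it on a set of probability $O(K/n)$.

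Here the probability of disagreement between $f$ and $f^\circ$ is $\|f-f^\circ\|_{L^1(\mu)}/H$. So the function $f\in\mathcal F'$ with the same pattern as $f^\circ$ satisfies $\|f-f^\circ\|_C\lesssim CHK/n$. Apply Theorem 2 to $\mathcal F'$ on the second half of the sample, with failure probability $\delta/2$. This gives
$$J(\pi^*)-J(\hat\pi)\lesssim H^2\varepsilon_{\mathcal F}+\frac{CH^3K}n+\sqrt{\frac{CH^5K}n}.$$
Since $n\ge CHK$, the middle term is at most the last one. ∎

**Proof of Corollary 8.** Redefine $V_f(s)=\sum_a\pi(a\mid s)f(s,a)$, and replace $Q^*$ by $Q^\pi$. We still have $b_{Q^\pi}=0$ and $|V_f-V_{f'}|\le\max_a|f-f'|$, so Fact 4(2) holds. Inequality (6) follows from Jensen's inequality, because $u_\sigma$ is convex. The proofs of Theorems 5 and 6 use no other property of $V_f$ beyond $0\le V_f\le H$. Hence Theorem 6 holds with $Q^\pi$ in place of $Q^*$.

Set $\hat J=\mathbb E_{s\sim d_0}V_{\hat f}(s)$. By Fact 4(1), $\sigma(\hat J-J(\pi))\le\Lambda(\sigma(\hat f-Q^\pi))$ for both signs $\sigma$, which proves the claim. ∎
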